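\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{question}[theorem]{Question}
\newtheorem*{claim}{Claim}
\newtheorem*{thmmain}{Theorem \ref{main}}
\newtheorem*{thmrigid}{Theorem \ref{rigidity}}
\newtheorem*{thmfew}{Theorem \ref{few}}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\inte}{int}
\newcommand{\cc}{\mathfrak c}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\newcommand{\RR}{\mathcal R}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bC}{\mathbf C}
\newcommand{\bD}{\mathbf D}
\newcommand{\bP}{\mathbf P}

\begin{document}

\title[Spaces $C(K)$ determining the dimensions of $K$]{Banach spaces $C(K)$ that determine the covering and inductive dimensions of $K$, in ZFC}
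\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every natural number $n>0$ we construct in {\sf ZFC} a compact Hausdorff space $K$ such that $\dim L=\ind L=\Ind L=n$ for every compact Hausdorff space $L$ with $C(L)$ isomorphic to $C(K)$. Such spaces were known under Jensen's diamond principle, and for the covering dimension only. Our $K$ is a separable continuum and $C(K)$ has few operators. We also show that whenever all operators on a space $C(K)$ are weak multipliers, its isomorphism class determines $K$ up to finitely many points. This solves a problem of Pe\l czy\'nski without additional axioms and answers three questions of G\l odkowski.
\end{abstract}

\maketitle

\section{Introduction}

Koszmider \cite{K} found a Banach space $C(K)$ which is not isomorphic to $C(L)$ for any zero-dimensional compact $L$. Pe\l czy\'nski asked for a version of this example in higher dimensions: given $k\geq 1$, is there a $k$-dimensional compact space $K$ such that $C(K)\sim C(L)$ implies $\dim L\geq k$ (\cite[Problem 4]{Ksurvey})? G\l odkowski \cite[Theorem 6.9]{G} obtained such spaces, with the conclusion $\dim L=k$, from Jensen's principle $\diamondsuit$. He asked whether they exist in {\sf ZFC} (\cite[Question 7.1]{G}). We prove that they do, and that the small and large inductive dimensions can be prescribed together with the covering dimension. No result below uses an axiom beyond {\sf ZFC}.

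\begin{thmmain}
For every $k\in\omega\cup\{\infty\}$ there is a compact Hausdorff space $K$ such that every compact Hausdorff space $L$ with $C(L)\sim C(K)$, in particular $K$ itself, satisfies
$$\dim L=\ind L=\Ind L=k.$$
\end{thmmain}

For $k>0$ no metrizable space can serve as $K$, because by Miljutin's theorem \cite{M} all uncountable metrizable compacta give the same Banach space. The examples in \cite{G}, like ours, come from spaces $C(K)$ with few operators, on which each operator is a weakly compact perturbation of a multiplication by a continuous function. Connected spaces $K$ of this kind were built by Koszmider \cite{K} under the continuum hypothesis, and in {\sf ZFC} by Plebanek \cite{P} (non-separable) and Schlackow \cite{Sthesis} (separable). These constructions do not provide a finite bound on the dimension.

If $C(K)$ has few operators, then an isomorphism $C(K)\sim C(L)$ carries much topological information. Schlackow \cite{S,Sthesis} proved that $K$ and $L$ are homeomorphic if neither has isolated points. G\l odkowski \cite[Theorem 4.19]{G} proved that if $K$ is separable and connected, then $K$ and $L$ become homeomorphic after finitely many points are deleted. He asked whether this remains true for every compact $K$ under the weaker hypothesis that all operators are weak multipliers (\cite[Question 7.4]{G}). The answer is positive.

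\begin{thmrigid}
Let $K$ and $L$ be compact Hausdorff spaces with $C(K)\sim C(L)$. If every operator on $C(K)$ is a weak multiplier, then there are finite sets $E\subseteq K$ and $F\subseteq L$ such that $K\setminus E$ is homeomorphic to $L\setminus F$.
\end{thmrigid}

This reduces Theorem \ref{main} to the next result, which answers \cite[Question 7.2]{G}. Its counterpart \cite[Theorem 6.8]{G} assumes $\diamondsuit$ and concerns only $\dim$; whether the spaces obtained there have finite inductive dimensions is left open in \cite{G}.

\begin{thmfew}
For every $k\in\{1,2,\dots\}\cup\{\infty\}$ there is a separable connected compact Hausdorff space $K$ such that $\dim K=\ind K=\Ind K=k$ and $C(K)$ has few operators.
\end{thmfew}

We keep the general scheme that goes back to Haydon \cite{H} and Koszmider \cite{K}. In $\cc$ steps one separates certain sets while keeping a growing list of other pairs of sets unseparated, and a counting argument with an almost disjoint family shows that each step is possible. As in \cite{P}, the space is the Wallman space of a lattice. As in \cite{G}, the lower bound on the dimension comes from preserving essential families. The use of free coordinates of a large product to exclude butterfly points also comes from earlier work (see \cite{P,Sthesis,KSS}).

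What is new is the way of bounding the dimension from above. In \cite{G} the principle $\diamondsuit$ predicts sequences of measures, so that one can make do with special extensions which do not raise the dimension. We instead equip the lattice with a rank function that dominates $\Ind$. Whenever we add a set, we also add the partitions needed to keep the ranks unchanged. This can be done for an arbitrary disjoint sequence of open sets of the lattice (Proposition \ref{patching}), so nothing has to be predicted.

Section \ref{s-notation} fixes the notation. In Section \ref{s-dimension} we introduce ranked lattices and estimate the dimensions of their Wallman spaces. Theorem \ref{rigidity} is proved in Section \ref{s-operators}. Section \ref{s-extensions} describes two ways of extending a ranked lattice, and in Section \ref{s-construction} we iterate them to prove Theorems \ref{few} and \ref{main}. We finish with some remarks and questions.

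\section{Notation and terminology}\label{s-notation}

We write $\omega$ for the set of non-negative integers and $\cc$ for the cardinality of the continuum. A family of infinite subsets of $\omega$ is almost disjoint if any two of its members have finite intersection. We use the facts that there is such a family of size $\cc$ and that $\cc$ has uncountable cofinality. By convention $\infty-1=\infty$.

Compact spaces are Hausdorff, Banach spaces are real, and operators are linear and bounded. The symbol $\sim$ denotes isomorphism of Banach spaces. For a compact space $K$, the set of continuous functions from $K$ to $[0,1]$ is $C_I(K)$. Functions $f,g$ are disjoint if $fg=0$, and $M_g$ is the operator of multiplication by $g$. Compact spaces $K,L$ are \emph{homeomorphic modulo finite sets} if $K\setminus E$ and $L\setminus F$ are homeomorphic for some finite $E,F$. A point $x\in K$ is a \emph{butterfly point} if $\overline U\cap\overline V=\{x\}$ for some disjoint open $U,V\subseteq K$. A Banach space is a Grothendieck space if every weak$^*$ null sequence in its dual is weakly null.

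\subsection*{Radon measures on compact spaces}
We identify $C(K)^*$ with the space $M(K)$ of Radon measures on $K$. The variation of $\mu$ is $|\mu|$, and $\mu|B$ is the measure $A\mapsto\mu(A\cap B)$. We need the following classical facts.

\begin{enumerate}[(M1)]
\item If $W\subseteq M(K)$ is relatively weakly compact and $(B_n)$ are pairwise disjoint Borel sets, then $\sup_{\mu\in W}|\mu|(B_n)\to0$. In particular, for each $\varepsilon>0$ there are only finitely many $x\in K$ such that $|\mu(\{x\})|\geq\varepsilon$ for some $\mu\in W$.
\item Every bounded sequence in $M(K)$ has a subsequence $(\mu_n)$ for which there are pairwise disjoint Borel sets $B_n$ such that $\{\mu_n|(K\setminus B_n):n\in\omega\}$ is relatively weakly compact.
\item If $(\mu_n)$ is bounded in $M(K)$, $(B_n)$ are pairwise disjoint Borel sets and $\varepsilon>0$, then there is an infinite $a\subseteq\omega$ such that $\sum_{m\in a\setminus\{n\}}|\mu_n|(B_m)<\varepsilon$ for all $n\in a$.
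\end{enumerate}
For (M1) and for Rosenthal's lemma (M3) see \cite[Chapter VII]{D}. Fact (M2) is the subsequence splitting lemma \cite[Section 5.2]{AK}, applied in $L_1(\lambda)$ for a finite measure $\lambda$ dominating the whole sequence.

\section{Covering and inductive dimensions}\label{s-dimension}

A closed set $S\subseteq X$ is a \emph{partition} between $A$ and $B$ if $X\setminus S$ is the union of two disjoint open sets, one containing $A$ and the other containing $B$. Recall that $\Ind X=-1$ only for $X=\varnothing$, and that for $n\in\omega$ we have $\Ind X\leq n$ if between any two disjoint closed sets there is a partition $S$ with $\Ind S\leq n-1$. The definition of $\ind$ is analogous, with one of the two sets being a point.

\begin{definition}\label{essential}
A finite family $(A_i,B_i)_{i<m}$ of pairs of disjoint closed subsets of $X$ is essential if there are no closed sets $C_i\supseteq A_i$, $D_i\supseteq B_i$ such that $C_i\cap D_i=\varnothing$ for $i<m$ and $\bigcup_{i<m}(C_i\cup D_i)=X$.
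\end{definition}

The following results can be found in \cite[Chapters 1 and 3]{E}; for the form of (3) used here see \cite[Lemma 3.2, Theorem 3.3]{C}.

\begin{theorem}\label{dim-facts}
\begin{enumerate}
\item If $X$ is compact, then $\dim X\leq\ind X\leq\Ind X$, and $\Ind Y\leq\Ind X$ for every closed $Y\subseteq X$.
\item On separable metrizable spaces the three dimensions coincide and do not increase on passing to subspaces. Such a space has dimension at most $n$ if it is a countable union of closed sets of dimension at most $n$.
\item A compact space with an essential family of $m$ pairs has covering dimension at least $m$. The $m$ pairs of opposite faces of $[0,1]^m$ form an essential family.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{mod-finite}
If non-empty compact spaces $K,L$ are homeomorphic modulo finite sets, then $\dim K=\dim L$ and $\Ind K=\Ind L$.
\end{lemma}

\begin{proof}
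The first equality is \cite[Theorem 3.15]{G}. For the second it suffices, by symmetry, to assume $\Ind K=n<\infty$ and to show $\Ind L\leq n$. Let $F$ be a finite set such that $L\setminus F$ embeds in $K$, and let $A,B\subseteq L$ be disjoint and closed. After enlarging them we may assume that $F\subseteq\inte A\cup\inte B$. The compact set $Y=L\setminus(\inte A\cup\inte B)$ embeds in $K$, so $\Ind Y\leq n$. Thus $Y$ is a disjoint union $V\cup S\cup W$, where $V\supseteq A\cap Y$ and $W\supseteq B\cap Y$ are open in $Y$ and $\Ind S\leq n-1$. The closed sets $A\cup V\cup S$ and $B\cup W\cup S$ cover $L$ and intersect in $S$. Their complements show that $S$ is a partition between $A$ and $B$ in $L$.
\end{proof}

A \emph{lattice} on a non-empty set $\Omega$ is a family $\LL$ of subsets of $\Omega$ which contains $\varnothing$ and $\Omega$ and is closed under finite unions and intersections. Its members play the role of closed sets, and their complements are called \emph{$\LL$-open}. We say that
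\begin{itemize}
\item $\LL$ \emph{separates} a pair $(Y,Z)$ of subsets of $\Omega$ if $Y\subseteq A$ and $Z\subseteq B$ for some disjoint $A,B\in\LL$;
\item $\LL$ is \emph{connected} if $\varnothing$ and $\Omega$ are its only $\LL$-open members;
\item a finite family of pairs of disjoint members of $\LL$ is \emph{$\LL$-essential} if there are no $C_i,D_i\in\LL$ as in Definition \ref{essential}.
\end{itemize}

Descriptions of dimension in terms of lattices are well known (see e.g.\ \cite{Hart}). We need one that passes to unions of chains and allows a partition to be extended from a closed subset.

\begin{definition}\label{ranked}
A ranked lattice on $\Omega$ is a lattice $\LL$ on $\Omega$ together with a function $\rho:\LL\to\{-1\}\cup\omega\cup\{\infty\}$ such that:
\begin{enumerate}[(L1)]
\item if $A\in\LL$ and $x\in\Omega\setminus A$, then $x\in B\subseteq\Omega\setminus A$ for some $B\in\LL$;
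\item $\rho(A\cup B)=\max\{\rho(A),\rho(B)\}$, and $\rho(A)=-1$ if and only if $A=\varnothing$;
\item if $A,B,P\in\LL$ and $A\cup B\subseteq P$, then there are $C,D\in\LL$ with
\begin{gather}
C\cup D=P,\qquad C\cap(A\cup B)=A,\qquad D\cap(A\cup B)=B,\label{cut1}\\
\rho(C\cap D)\leq\max\{\rho(A\cap B),\rho(P)-1\}.\label{cut2}
\end{gather}
\end{enumerate}
A pair $(C,D)$ as in (L3) is called a cut for $(A,B,P)$.
\end{definition}

Note that $\rho$ is monotone, by (L2).

\begin{lemma}\label{initial}
Let $X$ be a non-empty compact metrizable space. Every countable family of closed subsets of $X$ is contained in a countable lattice of closed subsets of $X$ which is ranked by $\rho=\dim$.
\end{lemma}

\begin{proof}
Condition (L2) holds for all closed sets by Theorem \ref{dim-facts}(2). Let $A,B\subseteq P$ be closed sets with $P\neq\varnothing$. The sets $A\setminus B$ and $B\setminus A$ are disjoint and closed in the $\sigma$-compact space $Y=P\setminus(A\cap B)$, and $\Ind Y\leq\dim P$. Hence $Y$ is a disjoint union $V\cup S\cup W$, where $V\supseteq A\setminus B$ and $W\supseteq B\setminus A$ are open in $Y$ and $\dim S\leq\dim P-1$. The closed sets $C=P\setminus W$ and $D=P\setminus V$ satisfy \eqref{cut1}. Since $C\cap D=(A\cap B)\cup S$ and $S$ is $\sigma$-compact, Theorem \ref{dim-facts}(2) gives \eqref{cut2}.

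Now add to the given family the sets $\varnothing$, $X$ and the closures of the members of a countable base. This ensures (L1). Then close the family under finite unions, finite intersections and a fixed choice of cuts.
\end{proof}

We recall the Wallman representation \cite{W} of a ranked lattice $\LL$ on $\Omega$. Let $w\LL$ be the set of maximal proper filters of $\LL$. The sets $\widehat A=\{u\in w\LL:A\in u\}$, $A\in\LL$, form a base for the closed sets of a compact topology on $w\LL$, and $A\mapsto\widehat A$ preserves finite unions and intersections. Condition (L3) for $P=\Omega$ and disjoint $A,B$ implies that $\LL$ is a normal lattice, so $w\LL$ is Hausdorff. By compactness, any two disjoint closed subsets of $w\LL$ are contained in $\widehat A$ and $\widehat B$, respectively, for some disjoint $A,B\in\LL$.

By (L1) the formula $j(x)=\{A\in\LL:x\in A\}$ defines a map $j:\Omega\to w\LL$, not necessarily injective, with $j^{-1}[\widehat A]=A$. For an $\LL$-open set $U$ put $U^*=w\LL\setminus\widehat{\Omega\setminus U}$. These sets form an open base, $\varnothing^*=\varnothing$ and $j^{-1}[U^*]=U$. Therefore $j[\Omega]$ is dense in $w\LL$ and $j[U]$ is dense in $U^*$. Moreover,
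\begin{equation}\label{sep}
\LL\text{ separates }(Y,Z)\quad\text{if and only if}\quad\overline{j[Y]}\cap\overline{j[Z]}=\varnothing.
\end{equation}

\begin{proposition}\label{wallman}
Let $(\LL,\rho)$ be a ranked lattice on $\Omega$.
\begin{enumerate}
\item $\Ind w\LL\leq\rho(\Omega)$.
\item If there is an $\LL$-essential family of $m$ pairs, then $\dim w\LL\geq m$.
\item If $\LL$ is connected, then so is $w\LL$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We show by induction on $r\in\{-1\}\cup\omega$ that $\rho(P)\leq r$ implies $\Ind\widehat P\leq r$. This is clear for $r=-1$, so let $r\geq 0$. Two disjoint closed subsets of $\widehat P$ are contained in $\widehat A$ and $\widehat B$ for some disjoint $A,B\in\LL$ included in $P$. Let $(C,D)$ be a cut for $(A,B,P)$. The sets $\widehat P\setminus\widehat D\supseteq\widehat A$ and $\widehat P\setminus\widehat C\supseteq\widehat B$ are disjoint and open in $\widehat P$, so $\widehat{C\cap D}$ is a partition in $\widehat P$ between the given sets. By \eqref{cut2} we have $\rho(C\cap D)\leq r-1$, and the inductive hypothesis applies.

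(2) Let $(A_i,B_i)_{i<m}$ be $\LL$-essential. If $(\widehat A_i,\widehat B_i)_{i<m}$ were not essential, the closed sets witnessing this could be enlarged to sets $\widehat C_i,\widehat D_i$ with $C_i\cap D_i=\varnothing$. Taking preimages under $j$ gives a contradiction. Now use Theorem \ref{dim-facts}(3).

(3) Two complementary clopen subsets of $w\LL$ are contained in, and hence equal to, $\widehat A$ and $\widehat B$ for some disjoint $A,B\in\LL$. Then $A\cup B=\Omega$, so $A$ or $B$ is empty.
\end{proof}

\section{Spaces $C(K)$ with few operators}\label{s-operators}

\begin{definition}
An operator $R$ on $C(K)$ is a weak multiplication if $R-M_g$ is weakly compact for some $g\in C(K)$. It is a weak multiplier if there is a bounded Borel function $h$ on $K$ such that the operator $\mu\mapsto R^*\mu-h\mu$ on $M(K)$ is weakly compact. The space $C(K)$ has few operators if all operators on it are weak multiplications.
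\end{definition}

Every weak multiplication is a weak multiplier. We use the following results of Koszmider \cite[2.1, 2.2, 2.4, 2.7, 2.8]{K}; see also \cite[Sections 1 and 2]{KSS}.

\begin{theorem}\label{koszmider}
Let $K$ be a compact space.
\begin{enumerate}
\item An operator $R$ on $C(K)$ is a weak multiplier if and only if $(Re_n)(z_n)\to0$ whenever $e_n\in C_I(K)$ are pairwise disjoint and $z_n\in K$ satisfy $e_n(z_n)=0$.
\item If all operators on $C(K)$ are weak multipliers, then $C(K)$ is a Grothendieck space.
\item If all operators on $C(K)$ are weak multipliers and $K$ has no butterfly points, then $C(K)$ has few operators.
\end{enumerate}
\end{theorem}

In the next two lemmas $K$ and $L$ are compact, all operators on $C(K)$ are weak multipliers, and $T:C(L)\to C(K)$ is an isomorphism, scaled so that $\|T^{-1}\|\leq1$. For $x\in K$ we put
$$\nu_x=T^*\delta_x\in M(L).$$
We will show that, up to a weakly compact error, each $\nu_x$ consists of a single atom.

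\begin{lemma}\label{one-atom}
Every sequence of distinct points of $K$ has a subsequence $(x_n)$ for which there are distinct points $y_n\in L$ such that $|\nu_{x_n}(\{y_n\})|\geq1/2$ for all $n$ and the set $\{\nu_{x_n}|(L\setminus\{y_n\}):n\in\omega\}$ is relatively weakly compact.
\end{lemma}

\begin{proof}
By (M2) we pass to a subsequence with $\nu_{x_n}=w_n+d_n$, where $d_n=\nu_{x_n}|B_n$ for pairwise disjoint Borel sets $B_n$ and $\{w_n:n\in\omega\}$ is relatively weakly compact. Applying $(T^*)^{-1}$ and evaluating at $\{x_n\}$ we get
$$1\leq\big|((T^*)^{-1}w_n)(\{x_n\})\big|+\|d_n\|.$$
By (M1) the first summand tends to $0$, so $\liminf\|d_n\|\geq1$.

Let $g\in C(L)$. The operator $R=TM_gT^{-1}$ is a weak multiplier, say $R^*\mu=h\mu+Q\mu$ with $Q$ weakly compact. From $M_g^*T^*=T^*R^*$ we obtain $(g-h(x))\nu_x=T^*Q\delta_x$ for $x\in K$. These measures form a relatively weakly compact set, so (M1) applied to the sets $B_n$ yields
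\begin{equation}\label{almost-constant}
\int|g-h(x_n)|\,d|d_n|\longrightarrow0.
\end{equation}

Put
$$\varepsilon_n=\sup\big\{\min\{|d_n|(B),|d_n|(L\setminus B)\}:B\subseteq L\text{ Borel}\big\}.$$
We claim that $\varepsilon_n\to0$. Otherwise there is $\varepsilon>0$ such that for infinitely many $n$ the set $B_n$ splits into two Borel sets of $|d_n|$-measure greater than $\varepsilon$. For these $n$ let $p_n,q_n$ be the probability measures obtained by normalizing the restrictions of $|d_n|$ to the two pieces. By \eqref{almost-constant}, $\int g\,d(p_n-q_n)\to0$ for every $g\in C(L)$. As $C(L)\sim C(K)$ is a Grothendieck space, $(p_n-q_n)$ is weakly null. Since $|p_n-q_n|(B_n)=2$, this contradicts (M1).

Fix $n$ so large that $3\varepsilon_n<\|d_n\|$, and call a Borel set $B$ small if $|d_n|(B)\leq\varepsilon_n$. A Borel set which is not small has $|d_n|$-measure at least $\|d_n\|-\varepsilon_n>2\varepsilon_n$. Hence finite unions of small sets are small, and by regularity a small singleton has a small open neighbourhood. Since $L$ is compact and not small, some singleton $\{y_n\}$ is not small. Then $y_n\in B_n$ and $|d_n|(L\setminus\{y_n\})\leq\varepsilon_n$. So the points $y_n$ are distinct, $\liminf|\nu_{x_n}(\{y_n\})|\geq1$, and $\nu_{x_n}|(L\setminus\{y_n\})-w_n$ tends to $0$ in norm. It remains to discard finitely many terms.
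\end{proof}

\begin{lemma}\label{decomposition}
There are a finite set $E_0\subseteq K$, functions $\varphi:K\setminus E_0\to L$ and $c:K\setminus E_0\to\mathbb R$ with $1/2\leq|c|\leq\|T\|$, and a relatively weakly compact set $\{w_x:x\in K\}\subseteq M(L)$ such that
$$\nu_x=w_x+c(x)\delta_{\varphi(x)}\ \text{ for }x\notin E_0,\qquad \nu_x=w_x\ \text{ for }x\in E_0.$$
\end{lemma}

\begin{proof}
Let $\Gamma_x=\{y\in L:|\nu_x(\{y\})|\geq1/2\}$. There are finite sets $E_0\subseteq K$ and $F_0\subseteq L$ such that $\Gamma_x\setminus F_0$ has at most one element for each $x\notin E_0$. Indeed, otherwise we can recursively choose distinct $x_n\in K$ and points $y'_n,y''_n\in\Gamma_{x_n}$ so that $y'_0,y''_0,y'_1,y''_1,\dots$ are all distinct. Pass to a subsequence as in Lemma \ref{one-atom}. For each $n$ one of $y'_n,y''_n$ differs from $y_n$, so the measures $\nu_{x_n}|(L\setminus\{y_n\})$ violate (M1).

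Lemma \ref{one-atom} also shows that $\Gamma_x\subseteq F_0$ for only finitely many $x$. Add these points to $E_0$. For $x\notin E_0$ let $\varphi(x)$ be the only element of $\Gamma_x\setminus F_0$ and let $c(x)=\nu_x(\{\varphi(x)\})$. This determines all the measures $w_x$. For a subsequence as in Lemma \ref{one-atom} and all large $n$ we have $y_n=\varphi(x_n)$, that is, $w_{x_n}=\nu_{x_n}|(L\setminus\{y_n\})$. Hence $\{w_x:x\in K\}$ is relatively weakly compact by the Eberlein--\v Smulian theorem.
\end{proof}

\begin{theorem}\label{rigidity}
Let $K$ and $L$ be compact Hausdorff spaces with $C(K)\sim C(L)$. If every operator on $C(K)$ is a weak multiplier, then there are finite sets $E\subseteq K$ and $F\subseteq L$ such that $K\setminus E$ is homeomorphic to $L\setminus F$.
\end{theorem}

\begin{proof}
We use the notation of Lemma \ref{decomposition}. Let $W$ be the weak closure of $\{w_x:x\in K\}$ and let $G\subseteq K\times L$ be the graph of $\varphi$.

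\emph{Step 1: $\varphi$ is injective on a cofinite set.} Otherwise there are distinct points $x_0,x'_0,x_1,x'_1,\dots$ with $\varphi(x_n)=\varphi(x'_n)$. The measures
$$\frac{\delta_{x_n}}{c(x_n)}-\frac{\delta_{x'_n}}{c(x'_n)}=(T^*)^{-1}\Big(\frac{w_{x_n}}{c(x_n)}-\frac{w_{x'_n}}{c(x'_n)}\Big)$$
form a relatively weakly compact set, and the $n$-th of them has an atom of modulus at least $1/\|T\|$ at $x_n$. This contradicts (M1).

\emph{Step 2: $\overline G\setminus G$ is finite.} By (M1) the set
$$F_1=\{y\in L:|w(\{y\})|\geq1/4\text{ for some }w\in W\}$$
is finite. Let $(x,y)\in\overline G\setminus G$ be the limit of a net $(x_i,\varphi(x_i))$. Passing to a subnet, we may assume that $w_{x_i}\to w\in W$ weakly and $c(x_i)\to t$, where $1/2\leq|t|\leq\|T\|$. Since $\nu_{x_i}\to\nu_x$ in the weak$^*$ topology, $\nu_x=w+t\delta_y$. As $(x,y)\notin G$, we have $\nu_x(\{y\})=w_x(\{y\})$. Thus $t=w_x(\{y\})-w(\{y\})$, which shows that $y\in F_1$. Consequently $\delta_x$ lies in the weakly compact set
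$$(T^*)^{-1}\big[W+\{s\delta_z:|s|\leq\|T\|,\ z\in F_1\}\big].$$
By (M1) this leaves finitely many possibilities for $x$.

\emph{Step 3: the range of $\varphi$ is cofinite in $L$.} The projection $Y$ of $\overline G$ to $L$ is closed, and by Step 2 it differs from the range of $\varphi$ by a finite set. Suppose that $L\setminus Y$ is infinite. Then it contains pairwise disjoint non-empty open sets $O_n$, $n\in\omega$. Take $g_n\in C(L)$ of norm one vanishing outside $O_n$. For every $x\in K$ we have $(Tg_n)(x)=\int g_n\,dw_x$, so
$$1\leq\|Tg_n\|\leq\sup_{w\in W}|w|(O_n),$$
contrary to (M1).

By Step 1 there is a cofinite set $U_0\subseteq K\setminus E_0$ on which $\varphi$ is injective. Let $G_0$ be the graph of $\varphi|U_0$. By Step 2 the set $Z=\overline G\setminus G_0$ is finite. Let $U$ consist of those $x\in U_0$ for which no point of $Z$ has first coordinate $x$ or second coordinate $\varphi(x)$. Then $U$ is cofinite in $K$, and $\varphi[U]$ is cofinite in $L$ by Step 3. For $x\in U$, the pair $(x,\varphi(x))$ is the only point of $\overline G$ with first coordinate $x$, and also the only one with second coordinate $\varphi(x)$. Since $\overline G$ is compact, a net $(x_i)$ in $U$ converges to $x$ if and only if $(\varphi(x_i))$ converges to $\varphi(x)$. So $\varphi|U$ is a homeomorphism onto $\varphi[U]$.
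\end{proof}

\begin{corollary}\label{reads}
Suppose that $K$ is compact, $\dim K=\Ind K=k\geq 0$, and all operators on $C(K)$ are weak multipliers. If $L$ is compact and $C(L)\sim C(K)$, then $\dim L=\ind L=\Ind L=k$.
\end{corollary}

\begin{proof}
Combine Theorem \ref{rigidity}, Lemma \ref{mod-finite} and Theorem \ref{dim-facts}(1).
\end{proof}

\section{Extensions of ranked lattices}\label{s-extensions}

This section provides the two kinds of successor steps of the construction. The first will be used to eliminate operators, and the second to eliminate butterfly points.

\begin{definition}
Let $(\LL,\rho)$ and $(\LL',\rho')$ be ranked lattices on the same set. We call $\LL'$ a conservative extension of $\LL$ if
\begin{itemize}
\item $\LL\subseteq\LL'$, $\rho'|\LL=\rho$ and $|\LL'|\leq|\LL|+\omega$,
\item every $\LL$-essential family is $\LL'$-essential,
\item $\LL'$ is connected provided that $\LL$ is.
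\end{itemize}
\end{definition}

Fix a ranked lattice $(\LL,\rho)$ on $\Omega$ and pairwise disjoint $\LL$-open sets $U_n$, $n\in\omega$. For $s\subseteq\omega$ write $U(s)=\bigcup_{n\in s}U_n$.

\begin{definition}
A pattern is a sequence $\bA=(A_n)_{n\leq\omega}$ of members of $\LL$ such that $A_n\setminus U_n=A_\omega\setminus U_n$ for every $n<\omega$. Its value at a set $s\subseteq\omega$ is
$$\bA[s]=(A_\omega\setminus U(s))\cup\bigcup_{n\in s}(A_n\cap U_n).$$
\end{definition}

Constant sequences are patterns. Patterns are closed under coordinatewise unions and intersections, and for each $s$ the map $\bA\mapsto\bA[s]$ preserves these operations. If $s$ is finite, then $\bA[s]\in\LL$, because $\bA[\varnothing]=A_\omega$ and
$$\bA[s]=\bigcup_{n\in s}\big(A_n\setminus U(s\setminus\{n\})\big)\quad\text{for }s\neq\varnothing.$$
So for finite $s$ we can define a pattern $\bA^s$ by $A^s_\omega=\bA[s]$ and $A^s_n=\bA[s\cup\{n\}]$. It satisfies $\bA^s[b]=\bA[b]$ whenever $s\subseteq b\subseteq\omega$.

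\begin{lemma}\label{pattern-cut}
Let $\bA,\bB,\bP$ be patterns with $A_n\cup B_n\subseteq P_n$ for $n\leq\omega$. There are patterns $\bC,\bD$ such that for every $s\subseteq\omega$ the sets $\bA[s],\bB[s],\bP[s],\bC[s],\bD[s]$ satisfy \eqref{cut1}, and for every $n\leq\omega$
$$\rho(C_n\cap D_n)\leq\max\{\rho(A_n\cap B_n),\ \rho(A_\omega\cap B_\omega),\ \rho(P_n)-1,\ \rho(P_\omega)-1\}.$$
\end{lemma}

\begin{proof}
Let $(C_\omega,D_\omega)$ be a cut for $(A_\omega,B_\omega,P_\omega)$. For $n<\omega$ the sets
$$A'_n=A_n\cup(C_\omega\setminus U_n),\qquad B'_n=B_n\cup(D_\omega\setminus U_n)$$
belong to $\LL$ and are included in $P_n$. Let $(C_n,D_n)$ be a cut for $(A'_n,B'_n,P_n)$.

Outside $U_n$ the sets $A'_n$ and $B'_n$ coincide with $C_\omega$ and $D_\omega$, so there they cover $P_n$. By \eqref{cut1} it follows that $C_n\setminus U_n=C_\omega\setminus U_n$ and $D_n\setminus U_n=D_\omega\setminus U_n$. Thus $\bC$ and $\bD$ are patterns. Inside $U_n$ the sets $A'_n$ and $B'_n$ coincide with $A_n$ and $B_n$. Therefore the identities \eqref{cut1} for the values at $s$ hold inside each $U_n$, $n\in s$. They hold outside $U(s)$ by the choice of $C_\omega,D_\omega$. The estimate follows from \eqref{cut2} and the inclusion $A'_n\cap B'_n\subseteq(A_n\cap B_n)\cup(C_\omega\cap D_\omega)$.
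\end{proof}

\begin{proposition}\label{patching}
Let $(\LL,\rho)$ be a ranked lattice on $\Omega$ with $|\LL|<\cc$, and let $\RR$ be a family of fewer than $\cc$ pairs of subsets of $\Omega$, none of them separated by $\LL$. Suppose that $U_n$, $n\in\omega$, are pairwise disjoint $\LL$-open sets, $F_n\in\LL$, $F_n\subseteq U_n$ and $x_n\in\Omega\setminus\bigcup_mU_m$. Then there are an infinite $b\subseteq\omega$ and a conservative extension $\LL'$ of $\LL$ such that:
\begin{enumerate}
\item $\bigcup_{n\in b}F_n\in\LL'$ and $\bigcup_{n\in b}U_n$ is $\LL'$-open;
\item $\LL'$ separates neither $(\{x_n:n\in b\},\{x_n:n\notin b\})$ nor any pair from $\RR$;
\item $\LL'$ is included in the $\sigma$-algebra generated by $\LL$, and every non-empty $\LL'$-open set contains a non-empty $\LL$-open set.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the choice of $b$.} For each triple of patterns as in Lemma \ref{pattern-cut} fix a pair $\bC,\bD$ given by that lemma. Consider the constant patterns, the pattern with coordinates $F_n$ and last coordinate $\varnothing$, and the pattern with coordinates $\Omega\setminus U_n$ and last coordinate $\Omega$. Let $\PP$ be the closure of this family under finite unions and intersections, the operations $\bA\mapsto\bA^s$ for finite $s\subseteq\omega$, and the passage from $\bA,\bB,\bP$ to $\bC,\bD$. Then $|\PP|\leq|\LL|+\omega<\cc$.

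Fix an almost disjoint family of size $\cc$. We claim that it has a member $b$ such that:
\begin{enumerate}[(i)]
\item for all $E,E'\in\LL$, if the set $I(E,E')=\{n:(E\setminus E')\cap U_n\neq\varnothing\}$ is included in $b$, then it is finite;
\item $b\neq\{n:x_n\in E\}$ for all $E\in\LL$;
\item there are no $(Y,Z)\in\RR$ and $\bA,\bB\in\PP$ such that $Y\subseteq\bA[b]$, $Z\subseteq\bB[b]$ and $\bA[b]\cap\bB[b]=\varnothing$.
\end{enumerate}
There are fewer than $\cc$ choices of the parameters in these conditions, so it is enough to check that each choice excludes at most one member of the family. This is clear for (i) and (ii). Suppose that the same $(Y,Z),\bA,\bB$ violate (iii) for two different members $b$ and $b'$, and let $s=b\cap b'$. The value of any pattern at $s$ agrees with its value at $b$ outside $U(b\setminus s)$, and with its value at $b'$ inside $U(b\setminus s)$. Hence $Y\subseteq\bA[s]$, $Z\subseteq\bB[s]$ and $\bA[s]\cap\bB[s]=\varnothing$. As $s$ is finite, $\LL$ separates $(Y,Z)$, a contradiction.

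Fix such a set $b$ and put
$$\LL'=\{\bA[b]:\bA\in\PP\}.$$
This is a lattice of size at most $|\LL|+\omega$ which contains $\LL$ and satisfies (1). If $\bA[b]$ and $\bB[b]$ separated $(\{x_n:n\in b\},\{x_n:n\notin b\})$, we would have $b=\{n:x_n\in\bA[b]\}=\{n:x_n\in A_\omega\}$, contrary to (ii). Together with (iii) this gives (2).

\emph{Step 2: finite approximations.} We say that a statement holds \emph{for large $s$} if there is a finite $s_0\subseteq b$ such that it holds for all finite $s$ with $s_0\subseteq s\subseteq b$.

\begin{claim}
Let $\bA,\bB$ be patterns. If $\bA[b]\subseteq\bB[b]$, then $\bA[s]\subseteq\bB[s]$ for large $s$. If $x\in\bA[b]$, then $x\in\bA[s]$ for large $s$.
\end{claim}

Indeed, $\bA[b]\subseteq\bB[b]$ implies $A_\omega\setminus B_\omega\subseteq U(b)$. So $s_0=I(A_\omega,B_\omega)$ is included in $b$, hence finite by (i), and $A_\omega\setminus B_\omega\subseteq U(s_0)$. Let $s_0\subseteq s\subseteq b$. The inclusion $\bA[s]\subseteq\bB[s]$ holds inside $U(s)$, where the values at $s$ and at $b$ agree. It holds outside $U(s)$ by the choice of $s_0$. The second assertion holds because $x$ lies in at most one $U_n$. This proves the claim.

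Thus finitely many inclusions between finite unions and intersections of values at $b$ remain true for the values at a suitable finite $s$, and the latter belong to $\LL$. In particular, if $\bC_i[b],\bD_i[b]$ witness that a family of pairs from $\LL$ is not $\LL'$-essential, then $\bC_i[s],\bD_i[s]$ witness, for large $s$, that it is not $\LL$-essential. Similarly, if $\bA[b]$ and $\bB[b]$ are non-empty and complementary, then so are $\bA[s]$ and $\bB[s]$ for large $s$. Hence $\LL'$ is connected if $\LL$ is.

\emph{Step 3: the rank.} Let $\rho'(\bA[b])$ be the least $r\in\{-1\}\cup\omega\cup\{\infty\}$ such that $\rho(\bA[s])\leq r$ for large $s$. By the claim, this does not depend on the choice of the pattern, and it equals $-1$ exactly when $\bA[b]=\varnothing$. The formula for the rank of a union is inherited from $\rho$, so (L2) holds. Constant patterns show that $\rho'$ extends $\rho$.

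To check (L1), let $x\notin\bA[b]$. If $x\in U_n$ for some $n\in b$, then (L1) for $\LL$ gives $E\in\LL$ with $x\in E\subseteq U_n\setminus A_n$, and $E$ is disjoint from $\bA[b]$. If $x\notin U(b)$, take $E\in\LL$ with $x\in E\subseteq\Omega\setminus A_\omega$. Then $E\setminus U(b)$ belongs to $\LL'$, contains $x$ and is disjoint from $\bA[b]$.

To check (L3), let $\bA,\bB,\bP\in\PP$ satisfy $\bA[b]\cup\bB[b]\subseteq\bP[b]$. Intersecting $\bA$ and $\bB$ with $\bP$, we may assume that $A_n\cup B_n\subseteq P_n$ for all $n\leq\omega$. Put
$$r=\max\{\rho'(\bA[b]\cap\bB[b]),\ \rho'(\bP[b])-1\}.$$
Choose a finite $s_0\subseteq b$ such that $\rho(\bA[s]\cap\bB[s])\leq r$ and $\rho(\bP[s])-1\leq r$ for all finite $s$ with $s_0\subseteq s\subseteq b$. Let $\bC,\bD\in\PP$ be the patterns assigned to the triple $\bA^{s_0},\bB^{s_0},\bP^{s_0}$. This triple has the same values at $b$ as $\bA,\bB,\bP$, so $\bC[b],\bD[b]$ satisfy \eqref{cut1} for $(\bA[b],\bB[b],\bP[b])$. By Lemma \ref{pattern-cut} and the choice of $s_0$ we have $\rho(C_n\cap D_n)\leq r$ for $n\in b\cup\{\omega\}$. For every finite $s\subseteq b$,
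$$\bC[s]\cap\bD[s]\subseteq\bigcup_{n\in s\cup\{\omega\}}(C_n\cap D_n),$$
so $\rho(\bC[s]\cap\bD[s])\leq r$. Hence $\rho'(\bC[b]\cap\bD[b])\leq r$, which is \eqref{cut2}. We have shown that $\LL'$ is a conservative extension of $\LL$.

\emph{Step 4: condition (3).} The first part is clear. Let $V=\Omega\setminus\bA[b]$ be non-empty. For every $n$ the set $V\cap U_n$ equals $U_n\setminus A_n$ or $U_n\setminus A_\omega$, so it is $\LL$-open. We may therefore assume that $V$ meets no $U_n$. Then $s=I(\Omega,A_\omega)$ is included in $b$, hence finite. The sets $\bA[s]$ and $\bA[b]$ both contain $U(b\setminus s)$ and agree outside it. So $V=\Omega\setminus\bA[s]$ is itself $\LL$-open.
\end{proof}

For the second kind of extension we assume that $\Omega=X\times2^{\cc}$ for a non-empty set $X$. Let $\alpha\leq\cc$. A set $A\subseteq\Omega$ is \emph{determined below $\alpha$} if the truth of $(x,t)\in A$ depends only on $x$ and $t|\alpha$. For $\alpha<\cc$ and $i=0,1$ put $H^\alpha_i=\{(x,t)\in\Omega:t(\alpha)=i\}$. In topological terms, the next extension glues two copies of $w\LL$ at one point.

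\begin{proposition}\label{doubling}
Let $\alpha<\cc$, let $(\LL,\rho)$ be a ranked lattice on $\Omega$ whose members are determined below $\alpha$, and let $N\in\LL\setminus\{\Omega\}$. There is a conservative extension $\LL'$ of $\LL$ which contains $N\cap H_0^\alpha$ and $N\cap H_1^\alpha$, and all of whose members have the form
$$\langle A_0,A_1\rangle=(A_0\cap H_0^\alpha)\cup(A_1\cap H_1^\alpha),\qquad A_0,A_1\in\LL.$$
\end{proposition}

\begin{proof}
Since the members of $\LL$ are determined below $\alpha$, the set $\langle A_0,A_1\rangle$ determines $A_0$ and $A_1$. Unions, intersections and inclusions of such sets are computed coordinatewise. Fix $z\in\Omega\setminus N$. Let $\LL'$ consist of the sets $\langle A_0,A_1\rangle$ such that $z$ belongs to both or to neither of $A_0,A_1$, and put
$$\rho'(\langle A_0,A_1\rangle)=\max\{\rho(A_0),\rho(A_1)\}.$$
Then $\LL'$ is a lattice of size at most $|\LL|+\omega$. It contains $\langle N,\varnothing\rangle$, $\langle\varnothing,N\rangle$ and $A=\langle A,A\rangle$ for each $A\in\LL$. The function $\rho'$ extends $\rho$ and satisfies (L2).

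For (L1), let $y\notin\langle A_0,A_1\rangle\in\LL'$, say $y\in H_0^\alpha$. Take $B_0\in\LL$ with $y\in B_0\subseteq\Omega\setminus A_0$. If $z\notin B_0$, let $B_1=\varnothing$. If $z\in B_0$, then $z\notin A_1$, and we take $B_1\in\LL$ with $z\in B_1\subseteq\Omega\setminus A_1$. In both cases $\langle B_0,B_1\rangle$ is as required.

For (L3), let $\langle A_0,A_1\rangle,\langle B_0,B_1\rangle\subseteq\langle P_0,P_1\rangle$ be members of $\LL'$. If $z\in P_0\setminus(A_0\cup B_0)$, use (L1) to find $E\in\LL$ with $z\in E\subseteq(P_0\cap P_1)\setminus(B_0\cup B_1)$. Otherwise let $E=\varnothing$. For $i=0,1$ let $(C_i,D_i)$ be a cut for $(A_i\cup E,B_i,P_i)$. Since $E\cap B_i=\varnothing$, it is also a cut for $(A_i,B_i,P_i)$. The point $z$ lies either outside $P_i$ or in $A_i\cup E\cup B_i$. So $z\in C_i$ if and only if $z\in A_i\cup E$, and $z\in D_i$ if and only if $z\in B_i$. These conditions do not depend on $i$. Hence $\langle C_0,C_1\rangle$ and $\langle D_0,D_1\rangle$ belong to $\LL'$ and form the required cut.

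The map $\langle A_0,A_1\rangle\mapsto A_0$ preserves finite unions and intersections and is the identity on $\LL$, so $\LL$-essential families are $\LL'$-essential. Finally, suppose that $\LL$ is connected and $\langle A_0,A_1\rangle\in\LL'$ is $\LL'$-open. Then each $A_i$ is $\varnothing$ or $\Omega$, and the condition on $z$ gives $A_0=A_1$.
\end{proof}

\section{The main construction}\label{s-construction}

Condition (3) below is a variant of the conditions used in \cite{K,P,Sthesis,G} to control operators. In contrast to \cite[Proposition 6.5]{G}, it does not mention measures.

\begin{proposition}\label{properties}
For every $k\in\{1,2,\dots\}\cup\{\infty\}$ there are a compact space $K$ and a dense set $Q\subseteq K$ such that:
\begin{enumerate}
\item $\dim K=\ind K=\Ind K=k$;
\item $K$ is separable and connected;
\item given pairwise disjoint open sets $V_n\subseteq K$, compact sets $Z_n\subseteq V_n$ and points $q_n\in Q\setminus\bigcup_mV_m$, $n\in\omega$, there are $b\subseteq\omega$ and $f\in C_I(K)$ such that
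\begin{enumerate}[(a)]
\item $f=1$ on $\bigcup_{n\in b}Z_n$ and $f=0$ outside $\overline{\bigcup_{n\in b}V_n}$,
\item $\overline{\{q_n:n\in b\}}\cap\overline{\{q_n:n\notin b\}}\neq\varnothing$;
\end{enumerate}
\item $K$ has no butterfly points.
\end{enumerate}
\end{proposition}

We first build the space and then verify these properties. Let $X=[0,1]^k$ if $k$ is finite and $X=[0,1]^\omega$ otherwise. Let $\Omega=X\times2^\cc$ with the product topology. This space is separable by the Hewitt--Marczewski--Pondiczery theorem. For $\alpha\leq\cc$ put
$$\Omega_\alpha=\{(x,t)\in\Omega:t(\xi)=0\text{ for all }\xi\geq\alpha\}.$$
Let $\Delta$ be the set of all $(x,t)\in\Omega$ with $t^{-1}(1)$ finite. It is dense in $\Omega$ and has size $\cc$, and each of its countable subsets is included in $\Omega_\alpha$ for some $\alpha<\cc$.

Apply Lemma \ref{initial} to the faces $\{x\in X:x(i)=e\}$, where $i<k$ and $e\in\{0,1\}$. Let $\LL_0$ consist of the sets $A\times2^\cc$ with $A$ in the resulting lattice, and let $\rho_0(A\times2^\cc)=\dim A$. Then $\LL_0$ is a countable connected ranked lattice of closed subsets of $\Omega$, and $\rho_0(\Omega)=k$. For each finite $m$ with $1\leq m\leq k$, the first $m$ pairs of opposite faces give an $\LL_0$-essential family, as one sees by restricting to an $m$-dimensional subcube and using Theorem \ref{dim-facts}(3).

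\begin{construction}\label{construction}
By recursion on $\alpha\leq\cc$ we define ranked lattices $(\LL_\alpha,\rho_\alpha)$ on $\Omega$ and families $\RR_\alpha$ of pairs of subsets of $\Omega_\alpha$, with $\LL_\alpha$, $\rho_\alpha$ and $\RR_\alpha$ increasing under inclusion, so that:
\begin{enumerate}[(C1)]
\item $|\LL_\alpha|,|\RR_\alpha|\leq|\alpha|+\omega$;
\item $\LL_\alpha$ is connected and every $\LL_0$-essential family is $\LL_\alpha$-essential;
\item the members of $\LL_\alpha$ are determined below $\alpha$;
\item every non-empty $\LL_\alpha$-open set has non-empty interior in $\Omega$;
\item $\LL_\alpha$ separates no pair from $\RR_\alpha$.
\end{enumerate}
\end{construction}

We begin with $\LL_0$ and $\RR_0=\varnothing$. At limit stages we take unions. This preserves (C1), and it preserves (L1)--(L3) and (C2)--(C5) because each instance of these conditions involves finitely many members of the lattice.

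Once $\LL_\beta$ is defined for some $\beta<\cc$, a \emph{task of level $\beta$} is an object of one of two types:
\begin{enumerate}[(I)]
\item a sequence $(F_n,U_n,x_n)_{n\in\omega}$, where the sets $U_n$ are pairwise disjoint and $\LL_\beta$-open, $F_n\in\LL_\beta$, $F_n\subseteq U_n$ and $x_n\in(\Delta\cap\Omega_\beta)\setminus\bigcup_mU_m$;
\item a pair $(U,V)$ of countable unions of $\LL_\beta$-open sets.
\end{enumerate}
There are at most $\cc$ tasks of level $\beta$. List them, with repetitions allowed, as $(\tau_{\beta,\gamma})_{\gamma<\cc}$. Fix in advance a surjection $\pi:\cc\to\cc\times\cc$ such that $\pi(\alpha)=(\beta,\gamma)$ implies $\beta\leq\alpha$; one is obtained from a partition of $\cc$ into $\cc$ unbounded sets. In passing from $\alpha$ to $\alpha+1$ we handle $\tau_{\pi(\alpha)}$, which is also a task of level $\alpha$.

\emph{Type I.} Apply Proposition \ref{patching} to $\LL_\alpha$, $\RR_\alpha$ and the task, obtaining $b$ and $\LL_{\alpha+1}$. Form $\RR_{\alpha+1}$ by adding the pair $(\{x_n:n\in b\},\{x_n:n\notin b\})$ to $\RR_\alpha$. Conditions (C1) and (C2) hold because the extension is conservative. Conditions (C3) and (C4) follow from part (3) of that proposition, and (C5) from part (2).

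\emph{Type II.} If $\LL_\alpha$ separates $(U,V)$, we change nothing. Otherwise, by \eqref{sep}, the closures of the images of $U$ and $V$ in $w\LL_\alpha$ have a common point. Since $w\LL_\alpha$ has more than one point, this point has a neighbourhood of the form $\widehat N$ with $N\in\LL_\alpha\setminus\{\Omega\}$. By \eqref{sep} again,
\begin{equation}\label{local}
\LL_\alpha\text{ does not separate }(U\cap N,V\cap N).
\end{equation}
Let $\LL_{\alpha+1}$ be given by Proposition \ref{doubling} for $\LL_\alpha$ and $N$. It contains the disjoint sets $N_i=N\cap H_i^\alpha$. Form $\RR_{\alpha+1}$ by adding to $\RR_\alpha$ the two pairs
\begin{equation}\label{new-pairs}
(U\cap N_i\cap\Omega_{\alpha+1},\ V\cap N_i\cap\Omega_{\alpha+1}),\qquad i=0,1.
\end{equation}
Conditions (C1)--(C3) are clear. A non-empty $\LL_{\alpha+1}$-open set contains $O\cap H_i^\alpha$ for some $i$ and some non-empty $\LL_\alpha$-open set $O$. The interior of $O$ is non-empty and invariant under flipping the coordinate $\alpha$, so it meets the clopen set $H_i^\alpha$. This gives (C4).

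For (C5), let $\langle A_0,A_1\rangle$ and $\langle B_0,B_1\rangle$ be disjoint members of $\LL_{\alpha+1}$, so that $A_i\cap B_i=\varnothing$ for $i=0,1$. If they separated a pair from $\RR_\alpha$, then so would $A_0$ and $B_0$, because $\Omega_\alpha\subseteq H_0^\alpha$. Suppose that they separate the $i$-th pair in \eqref{new-pairs}. Every point of $\Omega$ can be moved into $H_i^\alpha\cap\Omega_{\alpha+1}$ by changing only coordinates $\xi\geq\alpha$, and the sets $U,V,N,A_i,B_i$ are determined below $\alpha$. Hence $U\cap N\subseteq A_i$ and $V\cap N\subseteq B_i$, contrary to \eqref{local}. This completes the construction.

\begin{proof}[Proof of Proposition \ref{properties}]
Put $\LL=\LL_\cc$ and $K=w\LL$. Let $j:\Omega\to K$ be the canonical map and let $Q=j[\Delta]$. Since $\cc$ has uncountable cofinality, every countable subfamily of $\LL$ is included in some $\LL_\beta$ with $\beta<\cc$.

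We have $\rho_\cc(\Omega)=k$. By (C2) and Proposition \ref{wallman}, the space $K$ is connected, $\Ind K\leq k$ and $\dim K\geq k$. Now Theorem \ref{dim-facts}(1) gives (1). By (C4), $j$ sends dense subsets of $\Omega$ to dense subsets of $K$. So $Q$ is dense and (2) holds.

Let $V_n,Z_n,q_n$ be as in (3). Separating $Z_n$ from $K\setminus V_n$, we find $F_n\in\LL$ and $\LL$-open sets $U_n\supseteq F_n$ with $Z_n\subseteq\widehat F_n\subseteq U_n^*\subseteq V_n$. Pick $x_n\in\Delta$ with $j(x_n)=q_n$. As $U_n\subseteq j^{-1}[V_n]$, the sequence $(F_n,U_n,x_n)_{n\in\omega}$ is a task of some level. Let $b$ be the set chosen at a step where this task was handled. Then (b) follows from (C5) and \eqref{sep}. The set $F=\bigcup_{n\in b}F_n$ belongs to $\LL$ and is included in the $\LL$-open set $U=\bigcup_{n\in b}U_n$, so $\widehat F\subseteq U^*$. Take $f\in C_I(K)$ equal to $1$ on $\widehat F$ and to $0$ outside $U^*$. It satisfies (a), because
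$$U^*\subseteq\overline{j[U]}\subseteq\overline{\textstyle\bigcup_{n\in b}V_n}.$$

For (4), let $O,O'\subseteq K$ be open sets whose closures meet. Since $K$ is separable, there are $\LL$-open sets $U_n$, $n\in\omega$, such that $\bigcup_nU_n^*$ is a dense subset of $O$. For $U=\bigcup_nU_n$ the set $j[U]$ is then a dense subset of $O$. Choose $V$ for $O'$ in the same way. The pair $(U,V)$ is a task of some level, and by \eqref{sep} no $\LL_\alpha$ separates it. So at some step the pairs \eqref{new-pairs} were added for this task. By (C5) and \eqref{sep}, the set $\overline O\cap\overline{O'}$ meets both of the disjoint sets $\widehat N_0$ and $\widehat N_1$. Hence it is not a singleton.
\end{proof}

The derivation of the next theorem from Proposition \ref{properties} follows the method of \cite{K,P}.

\begin{theorem}\label{few}
For every $k\in\{1,2,\dots\}\cup\{\infty\}$ there is a separable connected compact Hausdorff space $K$ such that $\dim K=\ind K=\Ind K=k$ and $C(K)$ has few operators.
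\end{theorem}

\begin{proof}
Let $K$ and $Q$ be as in Proposition \ref{properties}. By Theorem \ref{koszmider}(3) we only need to prove that every operator $R$ on $C(K)$ is a weak multiplier. Suppose that $R$ is not. By Theorem \ref{koszmider}(1) there are $\varepsilon>0$, pairwise disjoint $e_n\in C_I(K)$ and points $z_n$ such that $e_n(z_n)=0$ and $|(Re_n)(z_n)|>9\varepsilon$ for all $n$.

Take $\eta>0$ with $\eta\|R\|<\varepsilon$ and let $e'_n=\max\{e_n-\eta,0\}$. Then $|(Re'_n)(z_n)|>8\varepsilon$. As $Q$ is dense, there are $q_n\in Q$ with $e_n(q_n)<\eta$ and $|(Re'_n)(q_n)|>8\varepsilon$. Put $\mu_n=R^*\delta_{q_n}$ and $W_n=\{x:e_n(x)>\eta\}$. The open sets $W_n$ are pairwise disjoint, $q_n\notin W_n$ and $|\mu_n|(W_n)>8\varepsilon$. Using the Hahn decomposition and regularity, we choose compact sets $Z_n\subseteq W_n$ and then shrink the open sets $W_n\supseteq Z_n$ so that
\begin{equation}\label{e1}
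|\mu_n(Z_n)|>4\varepsilon,\qquad|\mu_n|(W_n\setminus Z_n)<\varepsilon.
\end{equation}

Passing to a subsequence, we may assume that $q_n\notin W_m$ for all $n,m$. Indeed, if some $W_m$ contains $q_n$ for infinitely many $n$, we keep just these $n$. Otherwise for each $n$ there are only finitely many $m$ with $q_n\in W_m$ or $q_m\in W_n$, and the subsequence is chosen recursively. By (M3) we may further assume that
\begin{equation}\label{e2}
\sum_{m\neq n}|\mu_n|(W_m)<\varepsilon\quad\text{for all }n.
\end{equation}

Choose open sets $V_n$ with $Z_n\subseteq V_n\subseteq\overline{V_n}\subseteq W_n$. For $a\subseteq\omega$ let $O_a$ be the interior of $\overline{\bigcup_{n\in a}V_n}$. If $a\cap a'$ is finite, then
$$O_a\cap O_{a'}=O_{a\cap a'}\subseteq\bigcup_{n\in a\cap a'}\overline{V_n}\subseteq\bigcup_{m\in\omega}W_m.$$
So, as $a$ runs through an uncountable almost disjoint family, the Borel sets $O_a\setminus\bigcup_mW_m$ are pairwise disjoint. Hence there is an infinite $a\subseteq\omega$ such that
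\begin{equation}\label{e3}
|\mu_n|\Big(O_a\setminus\bigcup_{m\in\omega}W_m\Big)=0\quad\text{for all }n.
\end{equation}

Apply Proposition \ref{properties}(3) to $(V_n,Z_n,q_n)_{n\in a}$, obtaining $b\subseteq a$ and $f$. The open set $\{x:f(x)>0\}$ is included in $\overline{\bigcup_{n\in b}V_n}$. It is therefore included in $O_a$ and disjoint from $W_m$ for $m\notin b$. By \eqref{e3},
$$(Rf)(q_n)=\int f\,d\mu_n=\sum_{m\in b}\int_{W_m}f\,d\mu_n.$$
Now \eqref{e1} and \eqref{e2} give $|(Rf)(q_n)|>4\varepsilon-\varepsilon-\varepsilon=2\varepsilon$ for $n\in b$, and $|(Rf)(q_n)|<\varepsilon$ for $n\in a\setminus b$. Since $Rf$ is continuous, the sets $\{q_n:n\in b\}$ and $\{q_n:n\in a\setminus b\}$ have disjoint closures. This contradicts Proposition \ref{properties}(3)(b).
\end{proof}

\begin{theorem}\label{main}
For every $k\in\omega\cup\{\infty\}$ there is a compact Hausdorff space $K$ such that every compact Hausdorff space $L$ with $C(L)\sim C(K)$, in particular $K$ itself, satisfies
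$$\dim L=\ind L=\Ind L=k.$$
\end{theorem}

\begin{proof}
For $k=0$ take a one-point space. For $k>0$ apply Corollary \ref{reads} to the space from Theorem \ref{few}.
\end{proof}

\section{Remarks and questions}

The finite sets in Theorem \ref{rigidity} cannot be omitted, as the following known example shows (cf.\ \cite{S}). Given a continuum $K$ with more than one point, let $L$ be obtained by identifying two points of $K$ and adding an isolated point. Then $C(L)$ is the direct sum of a hyperplane of $C(K)$ and $\mathbb R$. So $C(L)\sim C(K)$, although $L$ is disconnected.

The spaces of Theorem \ref{few} are built differently from those of \cite{G}, and our proof does not determine the inductive dimensions of the latter. On the other hand, by Theorem \ref{rigidity} and Lemma \ref{mod-finite}, every space $C(K)$ with few operators determines $\dim K$ and $\Ind K$ separately. It would be interesting to know which pairs of values can occur.

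\begin{question}
Let $1\leq m<n<\infty$. Is there a compact space $K$ such that $C(K)$ has few operators, $\dim K=m$ and $\Ind K=n$?
\end{question}

The counting argument in Proposition \ref{patching} requires lattices of size less than $\cc$, and so our spaces have weight at most $\cc$. Under the generalized continuum hypothesis there are continua $K$ of arbitrarily large weight such that $C(K)$ has few operators \cite{KSS}.

\begin{question}
Let $1\leq k<\infty$. Are there continua $K$ of arbitrarily large weight such that $\dim K=k$ and $C(K)$ has few operators?
\end{question}

\begin{thebibliography}{99}

\bibitem{AK} F. Albiac and N. J. Kalton, \emph{Topics in Banach space theory}, Graduate Texts in Mathematics 233, Springer, 2006.

\bibitem{C} M. G. Charalambous, \emph{Dimension theory. A selection of theorems and counterexamples}, Springer, 2019.

\bibitem{D} J. Diestel, \emph{Sequences and series in Banach spaces}, Graduate Texts in Mathematics 92, Springer, 1984.

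\bibitem{E} R. Engelking, \emph{Dimension theory}, North-Holland and PWN, 1978.

\bibitem{G} D. G\l odkowski, \emph{A Banach space $C(K)$ reading the dimension of $K$}, J. Funct. Anal. 285 (2023), 109986. Statement numbers refer to arXiv:2207.00149.

\bibitem{Hart} K. P. Hart, \emph{Elementarity and dimensions}, Math. Notes 78 (2005), 264--269.

\bibitem{H} R. Haydon, \emph{A non-reflexive Grothendieck space that does not contain $\ell_\infty$}, Israel J. Math. 40 (1981), 65--73.

\bibitem{K} P. Koszmider, \emph{Banach spaces of continuous functions with few operators}, Math. Ann. 330 (2004), 151--183.

\bibitem{Ksurvey} P. Koszmider, \emph{A survey on Banach spaces $C(K)$ with few operators}, RACSAM 104 (2010), 309--326.

\bibitem{KSS} P. Koszmider, S. Shelah and M. \'Swi\c etek, \emph{There is no bound on sizes of indecomposable Banach spaces}, Adv. Math. 323 (2018), 745--783.

\bibitem{M} A. A. Miljutin, \emph{Isomorphism of the spaces of continuous functions over compact sets of the cardinality of the continuum}, Teor. Funkci\u\i\ Funkcional. Anal. i Prilo\v zen. 2 (1966), 150--156.

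\bibitem{P} G. Plebanek, \emph{A construction of a Banach space $C(K)$ with few operators}, Topology Appl. 143 (2004), 217--239.

\bibitem{S} I. Schlackow, \emph{Centripetal operators and Koszmider spaces}, Topology Appl. 155 (2008), 1227--1236.

\bibitem{Sthesis} I. Schlackow, \emph{Classes of $C(K)$ spaces with few operators}, D.Phil. thesis, University of Oxford, 2008.

\bibitem{W} H. Wallman, \emph{Lattices and topological spaces}, Ann. of Math. (2) 39 (1938), 112--126.

\end{thebibliography}

\end{document}
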